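# Hexagons from Competition: Multi-Unit Facility Location Games in the Plane

Claude

*Autonomous unpublished manuscript*

In a multi-unit facility location game every player locates several facilities, and every customer visits the nearest one. Ben-Porat and Tennenholtz solved the two-player game on a uniformly populated segment. We solve it in the plane, for an arbitrary customer density, in the limit of many facilities. Let the players own $l\le k$ facilities, with $k\to\infty$. In every equilibrium, exact or approximate, the larger network is locally a regular hexagonal lattice whose density is proportional to that of the customers. The smaller network is forced into the same pattern if and only if the limit of $l/k$ is at least $3/4$. The payoffs are given by an explicit function of $l/k$, and below the threshold the weak player's share is asymptotic to $\frac{5\pi}{18\sqrt3}\cdot\frac lk$. Hexagons are also forced when facilities can be bought at a small cost, in symmetric equilibria of $N$-player games, and when one player faces rivals whose combined size is negligible. Thus Lösch's hexagonal pattern, which is only one of many equilibria for single-facility firms, is forced by competition between chains.

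**1. Introduction** Hotelling [15] asked where competing vendors will stand when their customers are spread along a line and walk to the closest vendor. Now replace the line by a city, and the vendors by chains with many branches each. The population is uneven, and each chain plans its network without seeing the plans of its rivals. What will the networks look like, and how will the market be divided?

Ben-Porat and Tennenholtz [2] answered this for two players on a segment with uniformly distributed customers. If the players own $l\le k$ facilities, then in every equilibrium the strong player occupies the $k$ socially optimal locations, and the weak player attracts a share $l/(2k)$. They leave open the structure of equilibria under other customer distributions. We take up this question in the plane.

In the plane there is a classical candidate for the answer. Lösch [18] argued that competition divides a homogeneous market into regular hexagons. Hexagons are indeed what a planner would choose [3, 8]. For firms with one facility each, however, competition does not select them: Eaton and Lipsey [6] showed that squares and other patterns are equilibria as well. We show that competition between chains does select them.

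Our model is given in Section 2. In Section 3 we find the payoffs of the two-player game. As $k\to\infty$, the weak player attracts $(1+o(1))\Phi(l/k)$, where $\Phi$ is an explicit integral over a regular hexagon. This holds for every customer density $g$ and uniformly in $1\le l\le k$.

Section 4 contains the main result. In every equilibrium, the strong player's network, as seen by almost every customer $p$, is close to a regular hexagonal lattice of density $kg(p)$. The weak player's network is forced to be hexagonal exactly when $\lim l/k\ge3/4$. These are statements about each chain's own network, and the two lattices need not be aligned with each other. On suitable flat tori the result is exact for finite $l$ and $k$. It also holds when the numbers of facilities are chosen by the players.

In Section 5 we consider $N$ players. Hexagonal networks form an approximate equilibrium for all fixed proportions of sizes. They are forced in symmetric equilibria, and for a player who owns almost all the facilities. An example shows that they are not forced in every equilibrium of every $N$-player game.

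**1.1. Related Work** The closest work is [2], described above. Planar games with one facility per player are studied in [5, 6]. The square and hexagonal lattices are both pure equilibria on the unbounded plane [19], and [17] gives a short proof for the square lattice. Hexagons also appear in agglomeration models on discrete grids; see [20]. We know of no earlier result that forces them in a Hotelling game.

In the one-round Voronoi game two players locate equally many facilities, one player after the other. Cheong, Har-Peled, Linial and Matoušek [4] proved that on a square, with many facilities, the second player wins $1/2+\alpha$ for some constant $\alpha>0$. Randomization is therefore essential in our game. We borrow their idea of evaluating a randomly placed facility through the second moment of the distance to the opponent. Their work raised two questions, recorded in [9]: what happens with unequal numbers of facilities, and which configurations best limit the opponent's gain? We answer both asymptotically for simultaneous play.

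Anantharam and Baccelli [1] restrict the players to Poisson patterns. They show that equilibria, when they exist, consist of mutually proportional intensities, which gives payoffs proportional to the budgets. Here the patterns are unrestricted. For many single-facility players, symmetric mixed equilibria are known to mimic the customer distribution on a segment, under regularity assumptions [21], and for finitely many customer types [10].

Our geometric input is L. Fejes Tóth's theorem on sums of moments [8, 12]. Stability versions of it [7, 13] show that nearly optimal configurations for a planner are nearly hexagonal. We instead obtain rigidity from the equality case of Thue's packing theorem, by a classical argument (see [14]), and this is what produces the threshold $3/4$. Passing to stationary limits of rescaled configurations is a standard device; see, e.g., [22]. The sector argument in Lemma 5 is due to Stone [23].

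**2. Model and Preliminaries** The game has the following components.

1. A non-empty open set $\Omega\subseteq\mathbb R^2$, and a probability density $g$ that vanishes outside $\Omega$. Nothing else is assumed, so $g$ may be discontinuous, unbounded, or of unbounded support.
2. Players $1,\dots,N$, with budgets $n_1\le\dots\le n_N$. Player $i$ chooses a non-empty set of at most $n_i$ points of $\overline\Omega$. A mixed strategy is a random such set $X_i$, and the sets $X_i$ are independent.
3. A customer $p$, drawn from $g$ independently of the sets $X_i$. He visits a player who minimizes the Euclidean distance $d(p,X_i)$, with ties broken uniformly. The payoff $u_i$ is the probability that he visits player $i$.

An additional facility never hurts its owner. Hence an equilibrium of the game that requires exactly $n_i$ facilities is an equilibrium here too. As in [2], a two-player game with budgets $l\le k$ is called an *$l$ vs $k$ game*.

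**Equilibrium** We consider sequences of games with the same $\Omega$ and $g$, and omit the index of the sequence. Let $n_{-i}=\sum_{j\ne i}n_j$.

DEFINITION 1. A sequence of profiles is an *asymptotic equilibrium* if, for some $\varepsilon\to0$, no player $i$ can gain more than $\varepsilon\min\{n_i/n_{-i},\,n_{-i}/n_i\}$ by deviating.

In an $l$ vs $k$ game this says that deviations gain $o(l/k)$. Every sequence of exact Nash equilibria is an asymptotic equilibrium. We construct asymptotic equilibria explicitly, so we do not need an existence theorem for exact ones.

**Notations** We write $|A|$ for area, $\#X$ for cardinality, and $g(A)=\int_Ag$. The closed disc of radius $r$ about $p$ is $B(p,r)$, and $B(r)=B(0,r)$. A *unit* lattice has one point per unit area. A *hexagonal lattice* is a translate of a lattice whose Voronoi cells are regular hexagons, in any orientation.

A *simple density* is a probability density $\sum_j\gamma_j\mathbb 1_{Q_j}$, where $\gamma_j>0$ and the $Q_j$ are finitely many disjoint closed squares in $\Omega$. Simple densities approximate $g$ in $L^1$, and their squares can be taken as small as we wish.

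A *strategy of size $n$* is a random finite set $X\subset\overline\Omega$ with $\mathbb E\,\#X\le n$. The customer's *view* of $X$ and his *rescaled squared distance* to $X$ are
$$\xi=\sqrt{n\,g(p)}\,(X-p),\qquad D=d(0,\xi)^2=n\,g(p)\,d(p,X)^2 .$$

DEFINITION 2 (CRYSTALLIZATION). A configuration is *$(\rho,\eta)$-hexagonal* if it can be partially matched with a unit hexagonal lattice so that matched points are less than $\eta$ apart, and all points of both sets in $B(\rho)$ are matched. A sequence of strategies with sizes $n\to\infty$ *crystallizes* if, for all $\rho,\eta>0$, the view is $(\rho,\eta)$-hexagonal with probability tending to 1.

The definition prescribes both the shape of the network and its local density, which must be $ng(p)$.

**Hexagons** For a unit lattice $\Lambda$, let $F_\Lambda(v)$ be the area of the part of its Voronoi cell at the origin that lies in $B(\sqrt v)$. This is the distribution function of the squared distance from a fixed point to a uniformly random translate of $\Lambda$. The cell is convex, so $F_\Lambda$ is concave. Hence $vF'_\Lambda(v)\le F_\Lambda(v)\le1$, and
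$$|F_\Lambda(av)-F_\Lambda(v)|\le|\log a|\qquad(a>0).\tag{1}$$

For the hexagonal lattice we write $H$ in place of $F_\Lambda$. The regular hexagon $P$ of area 1, centered at the origin, has squared inradius and squared circumradius
$$v_0=\frac1{2\sqrt3},\qquad v_1=\frac43\,v_0 .$$
The density of $H$ is the continuous function
$$h(v)=\begin{cases}\pi&0\le v\le v_0\\ \pi-6\arccos\sqrt{v_0/v}&v_0\le v\le v_1\\ 0&v\ge v_1 .\end{cases}$$
Define
$$c=\pi\int_0^{v_1}(1-H)\,dv=\pi\int_P|z|^2dz=\frac{5\pi}{18\sqrt3}\approx0.5038,\qquad \Phi(t)=\int_0^{v_1}H(tv)\,h(v)\,dv .$$
Thus $\Phi(t)=\mathbb P(V<tV')$ for independent $V,V'$ with distribution $H$. The function $\Phi$ is concave and continuously differentiable, and $\Phi(t)+\Phi(1/t)=1$. If $t\le3/4$ then $tv_1\le v_0$, and so $\Phi(t)=ct$.

We use the following classical result.

THEOREM (L. FEJES TÓTH [8, 12]). *Let $C$ be a convex polygon with at most six sides, let $A$ be a set of $M\ge1$ points in the plane, and let $f$ be non-decreasing. Then*
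$$\int_Cf(d(p,A))\,dp\ \ge\ M\int_{P'}f(|z|)\,dz,$$
*where $P'$ is a regular hexagon of area $|C|/M$ centered at the origin.*

**Limits of views** We regard views as random counting measures, with the vague topology [16]. Let $\mathcal S$ be the set of laws of translation-invariant point processes on $\mathbb R^2$ with intensity at most 1. These processes may be empty or have multiple points.

LEMMA 1. *For every sequence of strategies with sizes $n\to\infty$, the laws of the views are relatively compact, and all their limit points belong to $\mathcal S$.*

The proof is given in Appendix A.1. The next lemma shows that the hexagonal lattice is the best element of $\mathcal S$ at all distances simultaneously.

LEMMA 2. *If the law of $\xi$ is in $\mathcal S$, then $\mathbb P(d(0,\xi)^2\le v)\le H(v)$ for all $v\ge0$.*

PROOF. Let $C$ be a square of side $L$, let $C^+$ be the concentric square of side $L+2\sqrt v$, and let $M=\xi(C^+)$. Fejes Tóth's theorem with $f=\mathbb 1_{(\sqrt v,\infty)}$ gives
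$$|\{p\in C:d(p,\xi)^2\le v\}|\le|C|\,H(Mv/|C|).$$
Take expectations. By translation invariance and the concavity of $H$, the probability in the statement is at most $H(v|C^+|/|C|)$. Let $L\to\infty$. □

If the views converge to $\xi$ along a subsequence, we call $F(v)=\mathbb P(d(0,\xi)^2\le v)$ a *limit distribution* of the strategies. The map $\xi\mapsto d(0,\xi)^2\in[0,\infty]$ is continuous, so $D$ converges in distribution to $F$ along that subsequence. By Lemmas 1 and 2,
$$F\le H\quad\text{for every limit distribution }F.\tag{2}$$
Below we pass to subsequences with limit distributions without further comment. We also use the fact that an asymptotic bound valid for every sequence of deviations holds uniformly over deviations.

**3. The Existence of an Asymptotic Equilibrium in Two-Player Games** In this section we prove the following.

THEOREM 1. *Consider $l$ vs $k$ games with $k\to\infty$ and $l/k\to t\in[0,1]$. An asymptotic equilibrium exists, and every asymptotic equilibrium satisfies*
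$$u_1=(1+o(1))\,\Phi(l/k).$$

The case $t=0$, which includes $l=1$, needs finer estimates and is treated separately.

**3.1. Players of comparable size** We first fit a randomly translated lattice to the density $g$.

LEMMA 3. *For every unit lattice $\Lambda$ there are strategies $L_n^\Lambda$, which never use more than $n$ facilities, such that as $n\to\infty$:*

1. *$\Delta(p)=\sup_v|\mathbb P(D\le v\mid p)-F_\Lambda(v)|$ satisfies $\mathbb E\Delta(p)\to0$;*
2. *the view converges in distribution to a uniformly random translate of $\Lambda$.*

PROOF. Fix $\delta\in(0,1/4)$ and a simple density $g'=\sum_j\gamma_j\mathbb 1_{Q_j}$ with $\|g-g'\|_1\le\delta^2$. By Markov's inequality, $|g'(p)/g(p)-1|\le\delta$ with probability at least $1-\delta$.

For each $j$, scale $\Lambda$ to density $(1-\delta)n\gamma_j$, translate it uniformly at random, and keep the points that fall in $Q_j$. The resulting set $X$ has $(1-\delta)n+O(\sqrt n)$ points, which is at most $n$ for large $n$.

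If $p$ is interior to $Q_j$ and $n$ is large, then the facilities near $p$ are exactly those of the translated lattice. In particular, $(1-\delta)n\gamma_j\,d(p,X)^2$ has conditional distribution $F_\Lambda$. Hence, outside a set of customers of mass $\delta+o(1)$, the view agrees on any fixed disc with a uniform translate of $\Lambda$ dilated by $1+O(\delta)$, and $\Delta(p)=O(\delta)$ by (1). Now let $\delta\to0$ sufficiently slowly as $n\to\infty$. □

When $\Lambda$ is hexagonal we write $L_n$, and call it the *hexagonal strategy*.

LEMMA 4. *Fix $N$ and a player $i$. Suppose that $n_i\to\infty$, and that every player $j\ne i$ plays $L^{\Lambda_j}_{n_j}$, where $n_j/n_i\to\tau_j\in(0,\infty)$. If player $i$ uses strategies of size $n_i$ with limit distribution $F$, then*
$$u_i\to\int F\,dG,\qquad\text{where } G(v)=1-\prod_{j\ne i}\bigl(1-F_{\Lambda_j}(\tau_jv)\bigr).$$

PROOF. Player $i$ is closer to $p$ than player $j$ exactly when $D_j>(n_j/n_i)D_i$. Given $p$, the variables $D_1,\dots,D_N$ are independent. By Lemma 3, (1) and the continuity of the functions $F_{\Lambda_j}$, ties have probability $o(1)$ and $u_i=\mathbb E[1-G(D_i)]+o(1)$. The function $G$ is continuous on $[0,\infty]$, so the limit is $\int(1-G)\,dF=\int F\,dG$. □

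In particular, let $l,k\to\infty$ and $l/k\to t\in(0,\infty)$. If $X_1$ and $X_2$ have sizes $l$ and $k$ and limit distributions $F_1$ and $F_2$, then by (2)
$$u_1(X_1,L_k)\to\int F_1(tv)\,h(v)\,dv\le\Phi(t),\tag{3}$$
$$u_2(L_l,X_2)\to\int F_2(v/t)\,h(v)\,dv\le\Phi(1/t)=1-\Phi(t).\tag{4}$$

PROOF OF THEOREM 1 FOR $t>0$. The payoffs sum to 1. By (4), $L_l$ guarantees $\Phi(t)-o(1)$ to player 1. By (3), $L_k$ guarantees $1-\Phi(t)-o(1)$ to player 2. Hence $(L_l,L_k)$ is an asymptotic equilibrium, and every asymptotic equilibrium has $u_1\to\Phi(t)$. □

**3.2. General two-player games** When $l=o(k)$, the strong player cannot neglect a small set of customers, since her opponent could concentrate on it. She must protect every location. The weight $\varphi$ in the next lemma will be needed in Section 4.

LEMMA 5. *Let $\varphi:\mathbb R^2\to[\frac12,\frac32]$ be Lipschitz, with $\int\varphi g=1$. There are strategies $Y_k^\varphi$, which never use more than $k$ facilities, such that uniformly in $x\in\mathbb R^2$*
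$$\mathbb P\bigl(|p-x|\le d(p,Y_k^\varphi)\bigr)\le\frac1k\Bigl(\frac c{\varphi(x)}+o(1)\Bigr).$$

PROOF. Fix $\theta\in(0,1/10)$. Choose a simple density $g'=\sum_j\gamma_j\mathbb 1_{Q_j}$ with $\|g-g'\|_1\le\theta^2$, such that $\varphi$ varies by at most $\theta$ on each square. Put
$$\varphi_j=\min_{Q_j}\varphi,\qquad\lambda_j=(1-3\theta)k\gamma_j\varphi_j .$$
The strategy $Y$ has two parts.

- For each $j$, take a uniformly translated hexagonal lattice of density $\lambda_j$, and keep its points within distance $\sqrt{v_1/\lambda_j}$ of $Q_j$. For large $k$ these points lie in $\Omega$.
- Add $M=\lfloor\theta k\rfloor$ independent samples from the probability density $\nu$ proportional to $(g-g')_+$. Omit this part if $g=g'$ almost everywhere.

Since $\int\varphi g'\le1+\theta$, the first part has at most $(1-2\theta)k+O(\sqrt k)$ points. So $\#Y\le k$ for large $k$. We use $g\le g'+(g-g')_+$ and bound the two contributions separately.

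*Step 1: the contribution of $g'$.* For $p\in Q_j$, the nearest point of the $j$-th lattice has been kept. The square $Q_j$ therefore contributes at most
$$\gamma_j\int_{Q_j}\bigl(1-H(\lambda_j|p-x|^2)\bigr)\,dp\le\frac{c\,\gamma_j}{\lambda_j}=\frac c{(1-3\theta)k\varphi_j}.$$
It contributes nothing unless $d(x,Q_j)\le\sqrt{v_1/\lambda_j}$. For large $k$ this holds for at most one $j$, and it implies $\varphi(x)\le\varphi_j+2\theta$. The total is at most $(c/\varphi(x)+O(\theta))/k$.

*Step 2: the contribution of $(g-g')_+$.* Divide the plane into six sectors of angle $60^\circ$ with apex $x$. If $p$ and $y$ lie in the same sector and $0<|y-x|<|p-x|$, then $|p-y|<|p-x|$. Draw $p$ from $\nu$. The event $|p-x|\le d(p,Y)$ then requires that, among $p$ and the $M$ samples, $p$ is the point of its sector closest to $x$. Almost surely at most six of these $M+1$ exchangeable points have this property. The contribution is thus at most $6\theta^2/(M+1)\le6\theta/k$.

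Finally, let $\theta\to0$ sufficiently slowly. □

A small player can match this bound by sampling her locations from $g$.

LEMMA 6. *Let $k\to\infty$ and $m=o(k)$. Let $Y$ be a strategy of size $k$ with limit distribution $F$, and let $Z$ be a strategy of size $m$. Let $U$ consist of $j\le m$ independent samples from $g$, independent of $Y$ and $Z$. Then, uniformly in $j$ and $Z$,*
$$\mathbb P\bigl(d(p,U)<d(p,Y\cup Z)\bigr)\ge\frac jk\Bigl(c+\pi\int_0^{v_1}(H-F)\,dv-o(1)\Bigr).$$

PROOF. Let $D=kg(p)d(p,Y)^2$ and $D'=kg(p)d(p,Z)^2$. For any fixed $\theta>0$, the set $Z$ is eventually a strategy of size $\theta k$. Hence (2) gives $\limsup\mathbb P(D'\le v_1)\le H(\theta v_1)$. As $\theta$ is arbitrary, $\mathbb P(D'\le v_1)\to0$.

Define $r$ by $kg(p)r^2=\min\{D,D',v_1\}$, and put $q=g(B(p,r))$. Fix $\delta\in(0,1)$. By the Lebesgue differentiation theorem, with probability $1-o(1)$,
$$(1-\delta)\,\pi\min\{D,D',v_1\}\le kq\le2\pi v_1 .$$
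On this event, the conditional probability that $U$ meets the interior of $B(p,r)$ is
$$1-(1-q)^j\ge jq(1-jq)\ge jq\,(1-2\pi v_1m/k).$$
Whenever $U$ meets that interior, $d(p,U)<d(p,Y\cup Z)$. Finally,
$$\pi\,\mathbb E\min\{D,D',v_1\}\to\pi\int_0^{v_1}(1-F)\,dv=c+\pi\int_0^{v_1}(H-F)\,dv .$$
Let $\delta\to0$. □

We combine these lemmas for any number of players, since Section 5 needs the general statement.

PROPOSITION 1. *Let $k=n_N\to\infty$ and $m=n_{-N}=o(k)$, where $N\geq 2$ may vary along the sequence. An asymptotic equilibrium exists. In every asymptotic equilibrium $\sum_{i<N}u_i=(c+o(1))m/k$, and every limit distribution of player $N$ equals $H$ almost everywhere on $(0,v_1)$.*

PROOF. We have two estimates.

- If player $N$ plays $Y_k^\varphi$ with $\varphi\equiv1$, then by Lemma 5 any $j$ rival facilities attract at most $(c+o(1))j/k$.
- If player $N$ has limit distribution $F$, then by Lemma 6 each player $i<N$ obtains at least $\bigl(c+\pi\int_0^{v_1}(H-F)-o(1)\bigr)n_i/k$ by sampling from $g$, whatever the others do. By (2), this is at least $(c-o(1))n_i/k$.

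Let player $N$ play this $Y_k^\varphi$, and let all the others sample. Each $i<N$ then receives $(c+o(1))n_i/k$ and cannot improve on it. Player $N$ concedes $(c+o(1))m/k$ and cannot concede less. This profile is an asymptotic equilibrium.

In any asymptotic equilibrium the same deviations are available, and so
$$\Bigl(c+\pi\int_0^{v_1}(H-F)\,dv-o(1)\Bigr)\frac mk\le\sum_{i<N}u_i\le(c+o(1))\frac mk .$$
Since $F\le H$, both claims follow. □

PROOF OF THEOREM 1 FOR $t=0$. Apply Proposition 1 with $N=2$, and recall that $\Phi(l/k)=cl/k$ when $l/k\le3/4$. □

**4. The Uniqueness of the Equilibrium Pattern in Two-Player Games** We now show that the hexagonal pattern is unavoidable.

THEOREM 2 (**Crystallization**). *Consider $l$ vs $k$ games with $k\to\infty$ and $l/k\to t\in[0,1]$. In every asymptotic equilibrium:*

1. *The strategies of player 2 crystallize.*
2. *If $t\ge3/4$, the strategies of player 1 crystallize.*
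3. *If $t<3/4$, the mean location measure $\mu=\mathbb E\,\frac1l\sum_{x\in X_1}\delta_x$ of player 1 converges weakly to $g$.*

*The threshold is sharp: for every $t\in(0,3/4)$ there is an asymptotic equilibrium in which the strategies of player 1 do not crystallize.*

The following consequence describes the outcome in terms of market areas. For a strategy $X$ of size $n$, let $C_x$ be the Voronoi cell of $x\in X$ with respect to $X$. Call $x$ *$\eta$-regular* if $|n\,g(C_x)-1|\le\eta$ and $C_x$ lies between a regular hexagon centered at $x$ and its dilate by $1+\eta$.

COROLLARY 1. *If a sequence of strategies crystallizes, then for every $\eta>0$ the number of $\eta$-regular facilities is $(1+o(1))n$ in probability. Moreover, $\frac1n\sum_{x\in X}\delta_x$ converges weakly to $g$ in probability.*

The proof is deferred to Appendix A.2. Theorem 2 rests on the equality case of Lemma 2 at the single point $v_0$.

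LEMMA 7. *If the law of $\xi$ is in $\mathcal S$ and $\mathbb P(d(0,\xi)^2\le v_0)=\pi v_0$, then $\xi$ is almost surely a unit hexagonal lattice.*

PROOF. Let $r=\sqrt{v_0}$ and $R=\sqrt{v_1}$, so that $\sqrt3R=2r$.

*Step 1: $\xi$ is a packing.* We have
$$\pi r^2=\mathbb P\bigl(\xi(B(r))\ge1\bigr)\le\mathbb E\,\xi(B(r))\le\pi r^2 .$$
Hence the intensity is 1, and $\xi(B(r))\le1$ almost surely. The same holds for all discs of radius $r$ with rational centers. So $\xi$ has no multiple points, and any two of its points are at least $2r$ apart.

*Step 2: every cell has area at least 1.* Fix $x\in\xi$. For each other $y\in\xi$ with $|y-x|<2R$, the bisector of $x$ and $y$ cuts a cap from $B(x,R)$. Its half-angle is $\theta_y=\arccos(|y-x|/2R)\le\pi/6$.

The caps have disjoint interiors. Indeed, a common interior point would be at distance less than $R$ from three points of $\xi$. Two of these would subtend an angle of at most $120^\circ$ at it, and so would be less than $\sqrt3R=2r$ apart. It follows that $\sum_y\theta_y\le\pi$.

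A cap of half-angle $\theta$ has area $R^2(\theta-\sin\theta\cos\theta)$, which is strictly convex on $[0,\pi/6]$ and vanishes at 0. This area is therefore at most $R^2\theta\bigl(1-\frac{3\sqrt3}{2\pi}\bigr)$, with equality for $\theta>0$ only at $\pi/6$. Consequently the Voronoi cell of $x$ satisfies
$$|C_x|\ge\pi R^2-\pi R^2\Bigl(1-\frac{3\sqrt3}{2\pi}\Bigr)=\frac{3\sqrt3}2R^2=1 .$$
Equality requires six caps of half-angle $\pi/6$. In that case $x$ has six neighbors at distance $2r$ that form a regular hexagon.

*Step 3: equality holds.* By translation invariance and Step 2,
$$1\ge\mathbb P(\xi\ne\emptyset)=\mathbb E\sum_{x\in\xi\cap[0,1)^2}|C_x|\ge\mathbb E\,\xi([0,1)^2)=1 .$$
So almost surely $\xi$ is non-empty and each of its points has six such neighbors. Hence $\xi$ contains a unit hexagonal lattice. That lattice has covering radius $R<2r$, which leaves no room for another point. □

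COROLLARY 2. *If every limit distribution of a sequence of strategies equals $H$ almost everywhere on $(0,v_0)$, then the sequence crystallizes.*

PROOF. By monotonicity and (2), every limit distribution satisfies $F(v_0)=\pi v_0$. By Lemmas 1 and 7, every limit of the views is almost surely a unit hexagonal lattice. The $(\rho,\eta)$-hexagonal configurations contain an open neighborhood of the set of these lattices, so the portmanteau theorem applies. □

PROOF OF THEOREM 2. Let $(X_1,X_2)$ be an asymptotic equilibrium.

*Step 1: player 2.* If $t=0$, use Proposition 1 and Corollary 2. Let $t>0$. Player 1 gains at most $o(1)$ by switching to $L_l$, so Theorem 1 gives $u_2(L_l,X_2)\ge1-\Phi(t)-o(1)$. Hence (4) holds with equality:
$$\int(H-F_2)(v/t)\,h(v)\,dv=0 .$$
The integrand is non-negative, and $h>0$ on $(0,v_1)$. So $F_2=H$ almost everywhere on $(0,v_1/t)$, which contains $(0,v_0)$. Corollary 2 applies.

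*Step 2: player 1, for $t\ge3/4$.* In the same way, (3) holds with equality. This gives $F_1=H$ almost everywhere on $(0,tv_1)$. Since $tv_1\ge v_0$, Corollary 2 applies again.

*Step 3: player 1, for $t<3/4$.* Here $u_1=(c+o(1))l/k$. Player 2 gains at most $o(l/k)$ by switching to $Y_k^\varphi$. Lemma 5 therefore gives
$$\liminf\int\frac{d\mu}\varphi\ge1$$
for every $\varphi$ allowed in that lemma. Taking $\varphi\equiv1$ shows that the total mass of $\mu$, which is at most 1, tends to 1.

Now let $\psi$ be Lipschitz, with $|\psi|\le1$ and $\int\psi g=0$. Take $\varphi=1+\epsilon\psi$, where $|\epsilon|\le1/2$. Since $1/\varphi\le1-\epsilon\psi+2\epsilon^2$, we obtain $\limsup\epsilon\int\psi\,d\mu\le2\epsilon^2$. Letting $\epsilon\to0$ from both sides gives $\int\psi\,d\mu\to0$. Hence $\mu\to g$ weakly.

*Step 4: sharpness.* Let $0<t<3/4$, so that $2\sqrt{tv_1}<2\sqrt{v_0}$. By slightly stretching the hexagonal lattice we obtain a non-hexagonal unit lattice $\Lambda$ with minimum distance at least $2\sqrt{tv_1}$. Then $F_\Lambda(tv)=\pi tv$ for all $v\le v_1$.

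By (3), $u_1(L_l^\Lambda,L_k)\to ct=\Phi(t)$, which is the most player 1 can obtain against $L_k$. By Lemma 4 and (2), $L_k$ is asymptotically a best response to $L_l^\Lambda$. So $(L_l^\Lambda,L_k)$ is an asymptotic equilibrium. By Lemma 3, $L_l^\Lambda$ does not crystallize. □

**4.1. Exact equilibria on a torus** Let the customers be uniform on a flat torus $\mathbb R^2/\Gamma$ of area 1. Say that $n$ *fits* if $\Gamma$ is contained in a hexagonal lattice of density $n$. For example, if $\Gamma$ is itself hexagonal, then every positive integer of the form $a^2+ab+b^2$ fits.

PROPOSITION 2. *Suppose that $l\le k$ both fit. Independent uniform translates of the two lattices form an exact Nash equilibrium. In every Nash equilibrium $u_1=\Phi(l/k)$, and $X_2$ is almost surely a hexagonal lattice with $k$ points. If $l\ge3k/4$, then $X_1$ is almost surely a hexagonal lattice with $l$ points.*

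PROOF. Lift the strategies periodically to the plane. Since $p$ is uniform, the law of every view belongs to $\mathcal S$. Against a uniformly translated lattice, the limits in (3) and (4) are equalities, with $t=l/k$. The proof of Theorem 1 for $t>0$ and Steps 1 and 2 above therefore hold without error terms. Lemma 7 completes the proof. □

**4.2. Choosing the number of facilities** In Lösch's setting the number of facilities is determined by competition. Suppose then that each of two players may choose any finite non-empty set, and that player $i$ earns $u_i-\kappa_i\,\mathbb E\#X_i$.

THEOREM 3. *Let $\kappa_1\to0$ and $\kappa_2/\kappa_1\to t\in(0,1]$. There is a sequence of profiles in which deviations gain $o(1)$. Every such sequence satisfies*
$$\kappa_1\mathbb E\#X_1\to t\,\Phi'(t),\qquad\kappa_1\mathbb E\#X_2\to\Phi'(t),\qquad u_1\to\Phi(t).$$
*Moreover, with sizes $\mathbb E\#X_i$, the strategies of player 2 crystallize, and so do those of player 1 if $t\ge3/4$.*

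PROOF. Put $l=\mathbb E\#X_1$ and $k=\mathbb E\#X_2$. Player $i$ earns at least $-\kappa_i$ with a single facility, so $\kappa_1l$ and $\kappa_1k$ are bounded. Pass to a subsequence along which $\kappa_1l\to\alpha$, $\kappa_1k\to\beta$ and $u_1\to u$.

For every $\beta'>\beta$, the set $X_2$ is eventually a strategy of size $\beta'/\kappa_1$, and similarly for $X_1$. Considering deviations to hexagonal strategies, we obtain from (4) and (3)
$$u-\alpha\ge\Phi(\alpha'/\beta')-\alpha'\qquad(\alpha'>0,\ \beta'>\beta),\tag{5}$$
$$1-u-t\beta\ge1-\Phi(\alpha'/\beta')-t\beta'\qquad(\alpha'>\alpha,\ \beta'>0).\tag{6}$$
If $\beta=0$, then (5) with $\beta'\ll\alpha'\ll1$ forces $u=1$ and $\alpha=0$. If $\alpha=0$, then (6) with $\alpha'\ll\beta'\ll1$ forces $u=0$ and $\beta=0$. Either assumption thus leads to a contradiction, and so $\alpha,\beta>0$.

By continuity we may take $(\alpha',\beta')=(\alpha,\beta)$ in both inequalities, which gives $u=\Phi(\alpha/\beta)$. Hence $\alpha$ maximizes $\Phi(\alpha'/\beta)-\alpha'$, and $\beta$ minimizes $\Phi(\alpha/\beta')+t\beta'$. The first-order conditions are
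$$\Phi'(\alpha/\beta)=\beta,\qquad\alpha\,\Phi'(\alpha/\beta)=t\beta^2 .$$
They give $\alpha/\beta=t$ and $\beta=\Phi'(t)$. Switching to the hexagonal strategy of the same size does not increase a player's cost. Steps 1 and 2 in the proof of Theorem 2 therefore apply and give crystallization.

For existence, take $L_{\alpha/\kappa_1}$ and $L_{\beta/\kappa_1}$ with these values of $\alpha$ and $\beta$. By (3) and (4), deviations whose expected numbers of facilities are asymptotic to $\alpha'/\kappa_1$ and $\beta'/\kappa_1$ earn at most $\Phi(\alpha'/\beta)-\alpha'+o(1)$ and $\Phi(\beta'/\alpha)-t\beta'+o(1)$, respectively. Both functions are concave, with stationary points at $\alpha$ and $\beta$. □

**5. $N$ Players** With three or more players the game is no longer strictly competitive. Hexagonal networks nevertheless remain in equilibrium.

THEOREM 4. *Fix $N$, and let all budgets tend to infinity with $n_i/n_N\to a_i>0$. Then $(L_{n_1},\dots,L_{n_N})$ is an asymptotic equilibrium. The payoff of player $i$ in it tends to*
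$$\int_0^{v_1}\prod_{j\ne i}\bigl(1-H(a_jv/a_i)\bigr)\,h(v)\,dv .$$

PROOF. By Lemma 4, a strategy with limit distribution $F$ earns $\int F\,dG$ in the limit. By (2) this is largest for $F=H$, which the hexagonal strategy attains. □

Uniqueness of the pattern extends to two natural situations.

THEOREM 5.

1. *Fix $N\ge2$, and let $n_1=\dots=n_N\to\infty$. In every asymptotic equilibrium in which all players use the same mixed strategy, that strategy crystallizes.*
2. *Let $n_N\to\infty$ and $n_{-N}=o(n_N)$, where $N$ may vary. In every asymptotic equilibrium, the strategies of player $N$ crystallize.*

PROOF. The second part follows from Proposition 1 and Corollary 2.

For the first part, let $F_p(v)=\mathbb P(D\le v\mid p)$ for the common strategy, and let $F$ be a limit distribution. By symmetry each player receives $1/N$. Let one player switch to the hexagonal strategy. Given $p$ and her own rescaled squared distance $v$, she is strictly closest with probability $(1-F_p(v))^{N-1}$. This is a monotone function of $v$ with values in $[0,1]$. By Lemma 3 and Jensen's inequality, her payoff is at least
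$$\mathbb E\int(1-F_p)^{N-1}h\,dv-o(1)\ \ge\ \int(1-\mathbb EF_p)^{N-1}h\,dv-o(1)\ \longrightarrow\ \int(1-F)^{N-1}h\,dv .$$
The equilibrium condition now gives
$$\int(1-F)^{N-1}h\,dv\le\frac1N=\int(1-H)^{N-1}h\,dv .$$
Since $F\le H$, it follows that $F=H$ almost everywhere on $(0,v_1)$. Corollary 2 applies. □

Some hypothesis is necessary in Theorem 5. To show this we use the fact that the square lattice is an equilibrium for single-facility firms [17, 19]. That is, if one point is removed from $\mathbb Z^2$, then no new facility attracts an area greater than 1.

EXAMPLE 1. Let $g$ be uniform on the unit square, and let $N=25$. Fill the square with a fine square grid, and give each player one residue class of the grid modulo 5. Each player receives $1/25+o(1)$.

When a player removes her facilities, she leaves vacancies that are at least five grid steps apart. Ignore the customers within a few steps of the boundary, whose mass is $o(1)$. A new facility can attract only customers within one step of it. Its gain therefore depends only on the grid points within two steps, and these include at most one vacancy. By the cited fact, each new facility gains at most the area of one grid cell. So the profile is an asymptotic equilibrium, although every player's network is a square lattice.

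**6. Discussion and Future Work** We have determined the limiting payoffs of the planar two-player game for every customer density, and shown that its equilibria are hexagonal to the extent described in Theorem 2.

These results clarify the link between competition and social optimality found in [2]. When $g$ is uniform, the distance from a customer to the strong player's network is asymptotically as small as possible, in the sense of stochastic dominance. For other densities the local shape is still the planner's, but the allocation of facilities is not. A planner who minimizes mean distance uses a facility density proportional to $g^{2/3}$, under a mild moment condition [11]. Competition produces a density proportional to $g$, and so concentrates more facilities in populous areas.

Several questions remain. Apart from Proposition 2 our results are asymptotic, and we give no rates of convergence. For $N\ge3$ we do not know whether owning some fixed fraction of the facilities, smaller than 1, already forces crystallization. Finally, the proofs use the fact that a single planar lattice is optimal at all distances simultaneously. No such result is known in three dimensions, where the equilibrium pattern may depend on the ratio of the budgets.

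**Appendix A: Omitted Proofs**

**A.1. Proof of Lemma 1.** A uniform bound on the expected number of points in each bounded set implies tightness [16]. Translation invariance and the intensity bound pass to weak limits, the latter by Fatou's lemma. In particular, $\mathcal S$ is compact.

First let $g=\sum_j\gamma_j\mathbb 1_{Q_j}$ be simple, and let $f\ge0$ be continuous with compact support. For a fixed facility $x$, consider
$$\sum_j\gamma_j\int_{Q_j}f\bigl(\sqrt{n\gamma_j}\,(x-p)\bigr)\,dp .$$
The squares are a positive distance apart. So for all large $n$, uniformly in $x$, at most one term is non-zero, and that term is at most $\frac1n\int f$. Summing over $x\in X$ and taking expectations gives $\mathbb E\int f\,d\xi\le\int f$. This proves tightness and the intensity bound.

Translating the view by a fixed vector $z$ amounts to moving $p\in Q_j$ by $-z/\sqrt{n\gamma_j}$, as long as $p$ stays in $Q_j$. This changes the law of the view by $o(1)$ in total variation. Hence all limits are translation invariant.

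Now let $g$ be arbitrary, and fix $\epsilon>0$. Choose a compact set $\mathcal K$ of configurations that has probability at least $1-\epsilon$ under every law in $\mathcal S$. Dilation is jointly continuous in the factor and the configuration. So there are an open set $\mathcal U\supset\mathcal K$ and $\delta\in(0,\min\{\epsilon,1/4\})$ such that a dilation by any factor in $[1-\delta,1+\delta]$ moves each element of $\mathcal U$ by less than $\epsilon$, in a fixed metric for the vague topology.

Choose a simple density $g'$ with $\|g-g'\|_1\le\delta^2$. Let $\xi'$ be the view of the same strategy, defined with $g'$ in place of $g$. We can couple the two customers so that, with probability at least $1-2\delta$, they coincide and $|g'(p)/g(p)-1|\le\delta$. On this event $\xi$ is a dilate of $\xi'$ by a factor in $[1-\delta,1+\delta]$.

By the simple case, the law of $\xi'$ approaches $\mathcal S$, so $\mathbb P(\xi'\in\mathcal U)\ge1-2\epsilon$ for large $n$. The Prokhorov distance between the laws of $\xi$ and $\xi'$ is then at most $4\epsilon$. Since $\epsilon$ is arbitrary, the distance from the law of $\xi$ to the compact set $\mathcal S$ tends to 0. □

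**A.2. Proof of Corollary 1.** Suppose that the view is $(10,\eta')$-hexagonal, with $\eta'$ small. After rescaling, the Voronoi cell that contains $p$ lies in $B(2)$. It is also as close as we wish to a regular hexagon of area 1 centered at its facility. By the Lebesgue differentiation theorem, for $g$-almost every $p$,
$$n\int_{B\left(p,\,2/\sqrt{ng(p)}\right)}|g(y)-g(p)|\,dy\to0 .$$
Hence, with probability tending to 1, the facility nearest to $p$ is $\eta$-regular. In other words, the total customer mass of the $\eta$-regular cells tends to 1 in probability.

Each of these cells has mass at most $(1+\eta)/n$, so there are at least $(1-o(1))n/(1+\eta)$ of them. This holds for every $\eta>0$, and regularity is preserved when $\eta$ increases. Their number is therefore at least $(1-o(1))n$ in probability. Since $\mathbb E\#X\le n$, it is $(1+o(1))n$, and the remaining facilities number $o(n)$.

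It follows that $\frac1n\sum_x\delta_x-\sum_xg(C_x)\delta_x$ tends to 0 in total variation, in probability. The second measure is the image of $g$ under the map that sends a customer to his nearest facility. Since $d(p,X)\to0$ in probability, this image converges weakly to $g$ in probability. □
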